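\documentclass[aps,prc,amsmath,amssymb,onecolumn]{revtex4}
\usepackage{bm}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Optimal bounds on the thermal scale from the hard part of
transverse momentum distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study transverse momentum distributions generated by a fluctuating hard
scale, without choosing the law of the fluctuations. From finitely many values
of the hard spectrum we construct upper and lower bounds on the effective
temperature at every lower momentum. We prove that the bounds are optimal and
nested, and that they converge to the exact temperature. The confluent
hypergeometric spectrum used in earlier work is the first upper bound for
Gaussian fluctuations with an arbitrarily distributed width. For this class we
derive a sharp inequality $T_h/T_{th}\ge R(k)$ between the hard and thermal
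scales, where $R(k)$ is explicit and grows as $2\sqrt{k}$ with the falloff index
$k$. With no free parameter, $R(k)$ reproduces published \textit{pp} ratios from
200 GeV to 13 TeV with an rms deviation of 4.6\%, against 12.5\% for the
empirical rule $k+1$.
\end{abstract}

\maketitle

\section{Introduction}

Hadrons produced in proton-proton collisions have a nearly exponential spectrum
at low transverse momentum, although the system seems too small to equilibrate by
rescattering. One explanation is that the hard interaction quenches an entangled
state, so that the temperature is inherited from the hard scale
\cite{calabrese,berges,baker,kharzeev}. Another is that the observed shape is an
average over a fluctuating scale \cite{bialas,wilk,beck}.

The evidence for a link between the two scales comes from fits of the transverse
momentum distribution (TMD) to
\begin{equation}
 F(m)\simeq A_{th}e^{-m/T_{th}}+\frac{A_h}{(1+m^2/kT_h^2)^k},
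 \label{two}
\end{equation}
where $F$ is the invariant yield and $m\equiv m_\perp$. The fitted $T_{th}$ and
$T_h$ are strongly correlated \cite{bylinkin,baker}; see \cite{trainor} for a
critical discussion. Feal, Pajares and Vazquez \cite{fpv} summarized 42 fits to
\textit{pp}, \textit{pPb}, \textit{XeXe} and \textit{PbPb} data by
\begin{equation}
 T_h/T_{th}\simeq k+1 .
 \label{rule}
\end{equation}
This rule is empirical, and it fails at RHIC energies. They also proposed to
obtain the entire spectrum by averaging the hard term over its scale,
\begin{equation}
 F(m)=\int_0^\infty d\tau\,\frac{G(\tau)}{(1+m^2/\tau^2)^k}.
 \label{mix}
\end{equation}
A Gaussian $G$ led them to the confluent hypergeometric (Tricomi) function
$U(k,1/2,m^2/v)$, whose slope at the origin is fixed by $k$ and the scale $v$.
Pajares and Ram\'{\i}rez \cite{pr} obtained the same function from $q$-Gaussian
string tension fluctuations and computed a ratio of hard and soft scales for it.
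Its moments and temperature fluctuations, and those of the Hagedorn--Tsallis
function, have since been studied in detail
\cite{rosales1,rosales2,rosales3}. In these works the law of the fluctuations is
chosen in advance and contains one scale, so the proportionality of the two
temperatures follows from dimensional analysis. They leave open what the hard
spectrum implies for the temperature when that law is unknown.

In this paper we answer this question for the spectra \eqref{mix}. We work with
the local temperature
\begin{equation}
 T(m)=-F(m)/F'(m),
\end{equation}
which can be read directly from data \cite{slopes}, and with three classes of
normalizable fluctuations, each contained in the previous one:
\begin{itemize}
\item[(A)] $G\ge0$ is arbitrary, delta functions included.
\item[(B)] $G$ is nonincreasing.
\item[(C)] $G$ is any superposition of Gaussians centered at $\tau=0$.
\end{itemize}
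Class C is natural if $\tau$ is the modulus of a sum of many random contributions
whose number varies from event to event. It contains both the Tricomi and the
Hagedorn--Tsallis spectra.

In Sec.~\ref{sec:two} we derive the exact counterpart of \eqref{rule} in class C
and compare it with the fits of \cite{fpv}. Section~\ref{sec:three} contains the
main result, a convergent sequence of optimal bounds on $T(m)$ in each of the
three classes. Its starting point is the Chebyshev--Markov--Krein theory of
moments \cite{ks}, which underlies Pad\'e bounds in statistical mechanics and QCD
\cite{wheeler,brodsky}. That theory bounds linear functionals, such as the yield.
A temperature is a ratio of two such functionals, and needs the further
monotonicity argument given below.

\section{The thermal temperature bounded by the hard scale and its fluctuations}
\label{sec:two}

We regard \eqref{two} as an approximant of $F$, and define its parameters by
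matching at both ends. The first two terms of $F$ at $m\to\infty$ fix $A_h$ and
$T_h$. The value and slope at $m=0$ then fix $A_{th}$ and $T_{th}$. Throughout
the paper,
\begin{equation}
 b=k+\frac12,\qquad a_k=\frac{\Gamma(b)}{\sqrt{\pi}\,b^k}.
\end{equation}
We will prove that every spectrum of class C with $k\ge2$ and finite $T_h$ obeys
\begin{equation}
 \frac{T_h}{T_{th}}\;\ge\;R(k)\equiv
 \frac{2\,\Gamma(k+1/2)}{\Gamma(k)}\,\frac{\sqrt{1+1/(2k)}}{1-a_k}.
 \label{main1}
\end{equation}
Equality holds if and only if $G$ is a single Gaussian, and every larger ratio is
attained within the class. For the measured values of $k$, $R(k)$ is within half
a percent of $\sqrt{4k+1}/(1-a_k)$.

\begin{table}[h]
\caption{Ratio of scales for charged particles in \textit{pp} collisions, from
Table I of \cite{fpv}, compared with \eqref{main1} and \eqref{rule}.}
\label{tab1}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
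\hline\hline
$\sqrt{s}$ & $k$ & $T_h/T_{th}$ & $R(k)$ & $k+1$\\
\hline
64 GeV   & 5.50 & 3.82 & 4.81 & 6.50\\
200 GeV  & 4.62 & 4.51 & 4.44 & 5.62\\
900 GeV  & 3.62 & 3.99 & 4.02 & 4.62\\
2.76 TeV & 3.28 & 3.96 & 3.87 & 4.28\\
5.02 TeV & 3.13 & 3.99 & 3.81 & 4.13\\
7 TeV    & 3.08 & 3.98 & 3.79 & 4.08\\
13 TeV   & 3.01 & 4.11 & 3.76 & 4.01\\
\hline\hline
\end{tabular}
\end{table}

\begin{table}[h]
\caption{Ranges over the multiplicity and centrality classes in Tables II--V of
\cite{fpv}.}
\label{tab2}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline\hline
System & $k$ & $T_h/T_{th}$ & $R(k)$ & Fits obeying \eqref{main1}\\
\hline
\textit{pp}, 7 TeV      & 2.99--3.23 & 3.59--4.59 & 3.75--3.85 & 9 of 10\\
\textit{pPb}, 5.02 TeV  & 3.11--3.23 & 4.09--4.66 & 3.80--3.85 & 7 of 7\\
\textit{XeXe}, 5.44 TeV & 3.13--3.36 & 4.47--5.39 & 3.81--3.91 & 9 of 9\\
\textit{PbPb}, 5.02 TeV & 3.10--3.41 & 4.27--5.02 & 3.80--3.93 & 9 of 9\\
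\hline\hline
\end{tabular}
\end{table}

Table~\ref{tab1} lists the inclusive \textit{pp} fits. A single Gaussian
describes these spectra well \cite{fpv}, so they should lie near equality. From
200 GeV to 13 TeV the rms relative deviation from the fitted ratio is 4.6\% for
$R(k)$ and 12.5\% for $k+1$. With the 64 GeV point the figures are 11\% and 29\%.
Table~\ref{tab2} summarizes the other fits. In all, 39 of the 42 central values
obey \eqref{main1}, and the one at 900 GeV misses it by 0.6\%. The two clear
exceptions are the lowest energy and the lowest multiplicity, which were already
anomalous in \cite{fpv}. The rule \eqref{rule} remains closer to the data at the
three highest \textit{pp} energies and in nuclear collisions, where the bound is
not saturated.

To derive \eqref{main1} we write the three classes in a common form. Let
$\tau=\sqrt{v}\,\xi$, where $v>0$ has an arbitrary finite distribution $dP(v)$.
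In class A we take $\xi=1$. In class B we take $\xi$ uniform on $[0,1]$, since
every nonincreasing density is a superposition of uniform ones. In class C, $\xi$
has the density $2e^{-\xi^2}/\sqrt\pi$ on $\xi>0$. Extracting $m^{-2k}$ from
\eqref{mix} gives
\begin{equation}
 F(m)=m^{-2k}H(1/m^2),\qquad H(y)=\int d\nu(v)\,\phi(yv),\qquad
 d\nu=\av{\xi^{2k}}\,v^k\,dP,
 \label{H}
\end{equation}
with
\begin{equation}
 \phi(u)=\av{(1+uY)^{-k}}=\av{e^{-uXY}} .
 \label{phi}
\end{equation}
Here $X$ is a gamma variable of shape $k$, and the independent variable $Y$ is
$\xi^2$ reweighted by $\xi^{2k}$. Thus $Y=1$ in class A, $Y$ has density
$bY^{b-1}$ on $[0,1]$ in class B, and $Y$ is a gamma variable of shape $b$ in
class C.

In class C the duplication formula gives
$\av{(XY)^s}=4^{-s}\Gamma(2k+2s)/\Gamma(2k)$. Hence $2\sqrt{XY}$ is a gamma
variable of shape $2k$, and
\begin{equation}
 F(m)=\frac{1}{\Gamma(2k)}\int d\nu(v)\int_0^\infty d\beta\,
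 \beta^{2k-1}e^{-\beta m-v\beta^2/4}.
 \label{boltz}
\end{equation}
A single value of $v$ gives the Tricomi function. The choice
$d\nu\propto v^{-3/2}e^{-p_0^2/v}dv$ turns the $v$ integral into $e^{-\beta p_0}$
and gives the Hagedorn--Tsallis function $(p_0+m)^{-2k}$. The representation of
these two functions by Boltzmann factors is known \cite{wilk,rosales2}.

Consider first the soft end. In classes B and C,
\begin{equation}
 \frac{F(0)-F(m)}{m}=\int_0^\infty dt\,G(mt)\,[1-h(t)],\qquad
 h(t)=(1+t^{-2})^{-k}.
\end{equation}
With $s=1/t$, an integration by parts gives
$\int_0^\infty(1-h)\,dt=2k\int_0^\infty(1+s^2)^{-k-1}ds$. By monotone
convergence,
\begin{equation}
 -F'(0)=\frac{\sqrt\pi\,\Gamma(b)}{\Gamma(k)}\,G(0),\qquad
 T(0)=C\,\frac{\Gamma(k)}{\Gamma(b)}\,
 \frac{\int v^{-k}d\nu}{\int v^{-b}d\nu},
 \label{T0}
\end{equation}
where $C=1/\sqrt\pi$ in class B and $C=1/2$ in class C. If $G(0)$ is infinite,
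then $T(0)=0$. In both classes $F$ is convex. Indeed, for $G$ uniform on $[0,1]$
one has $F=m\int_0^{1/m}h\,dt$ and $F''=h'(1/m)/m^3>0$. In particular
$T(m)\to T(0)$ as $m\to0$.

At the hard end, let $\nu_j=\int v^jd\nu$ and $\bar v=\nu_1/\nu_0$. A finite
$T_h$ means that $\nu_0$ and $\nu_1$ are finite. In class C,
$H(y)=\nu_0[1-kb\bar vy+o(y)]$, and comparison with \eqref{two} gives
\begin{equation}
 kT_h^2=b\bar v,\qquad A_h=\nu_0/(b\bar v)^k .
\end{equation}
Let $w=v/\bar v$, and let $\av{\cdot}_\nu$ be the average with $\nu/\nu_0$, so
that $\av{w}_\nu=1$. Since $\av{\xi^{2k}}=\Gamma(b)/\sqrt\pi$, we have
$F(0)=A_h\av{w^{-k}}_\nu/a_k$. The matching conditions $A_{th}=F(0)-A_h$ and
$A_{th}/T_{th}=F(0)/T(0)$ now yield the exact relation
\begin{equation}
 \frac{T_h}{T_{th}}=R(k)\,
 \frac{(1-a_k)\av{w^{-b}}_\nu}{\av{w^{-k}}_\nu-a_k}.
 \label{exact}
\end{equation}

For $k\ge2$, Stirling's inequality gives
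$a_k<\sqrt2\,e^{-b+1/(12b)}<e^{-k}<1/(2b)$. The denominator of \eqref{exact} is
then positive, because $\av{w^{-k}}_\nu\ge1$. Thus \eqref{main1} is equivalent to
$\av{f}_\nu\ge0$ for $f(w)=(1-a_k)w^{-b}-w^{-k}+a_k$. Setting
$\sqrt{w_*}=(1-a_k)b/k>1$, we find
\begin{equation}
 f'=k\,w^{-b-1}\big(\sqrt w-\sqrt{w_*}\big),\qquad
 f''=k\,w^{-b-2}\big[(b+1)\sqrt{w_*}-(k+1)\sqrt w\big].
\end{equation}
So $f$ is decreasing and strictly convex up to $w_*$, and increasing afterwards.
Its tangent at $w=1$ has negative slope and therefore lies below $f$ everywhere.
As $f(1)=0$, this reads $f(w)\ge f'(1)(w-1)$, with equality only at $w=1$.
Averaging proves \eqref{main1} and its case of equality.

To see that all larger ratios occur, let $P$ be a gamma distribution with
normalized variance $1/\kappa$, the law that underlies negative binomial
multiplicities. Then
\begin{equation}
 \av{w^{-s}}_\nu=(\kappa+k)^s\,\Gamma(\kappa+k-s)/\Gamma(\kappa+k).
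 \label{gamma}
\end{equation}
The ratio \eqref{exact} is continuous in $\kappa$, tends to $R(k)$ as
$\kappa\to\infty$, and diverges as $\kappa\to1/2$. For $k=3$ it equals 3.75, 4.37
and 5.34 at $1/\kappa=0$, 0.1 and 0.25. Moderate fluctuations of the width thus
produce excesses of the size seen in Table~\ref{tab2}.

Reference~\cite{pr} uses a different hard scale, defined by
$F(m)/F(0)\simeq(T_H/m)^{2k}$ at large $m$. For it, \eqref{H} and \eqref{T0} give
\begin{equation}
 \frac{T_H}{T(0)}=\frac{2\Gamma(b)}{\Gamma(k)}
 \left(\frac{\Gamma(b)}{\sqrt\pi}\right)^{1/(2k)}
 \frac{\av{w^{-b}}_\nu}{\av{w^{-k}}_\nu^{\,b/k}} .
\end{equation}
Without the last factor this is Eq.~(14) of \cite{pr}, with $b=1/(q-1)$. By
Jensen's inequality that factor is at least one. The ratio of \cite{pr} is
therefore also the minimum over class C.

\section{The soft spectrum reconstructed from hard data}
\label{sec:three}

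Equation~\eqref{main1} uses two numbers from the hard spectrum. We now use any
number of them, at finite or infinite momentum. Fix $k>0$ and one of the classes
A, B or C. Choose points $y_1,y_2,\ldots$ in $[0,1/m_0^2]$, where $m_0\le\infty$
is the lower edge of the hard region. The first $n$ \emph{hard data} are
$H(y_1),\ldots,H(y_n)$, with successive derivatives taken at repeated points. For
$y_i>0$ these are values of the spectrum at $m_i\ge m_0$. For $y_i=0$ they are
the coefficients of its expansion in $1/m^2$, and we assume that the
corresponding moments $\nu_j$ exist.

Let $\nu^{(n)}$ be the positive measure that reproduces the first $n$ data and
consists of $\lfloor n/2\rfloor$ atoms at $v>0$, plus an atom at $v=0$ if $n$ is
odd. Let $H_n$, $F_n$ and $T_n$ be the functions that it defines through
\eqref{H}. For example, $F_1$ is the pure power $m^{-2k}$, and in class C $F_2$
is the Tricomi function. We assume that $\nu$ has infinite support. Otherwise the
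construction stops at a finite order with $F_n=F$. The main result is the
following.

\begin{enumerate}
\item[(i)] \textit{The measures $\nu^{(n)}$ exist and are unique. For every
$0<m<m_0$,}
\begin{equation}
 \frac{m}{2k}=T_1(m)\le T_3(m)\le\cdots\le T(m)\le\cdots\le T_4(m)\le T_2(m).
 \label{main2}
\end{equation}
\textit{In classes B and C the upper bounds are finite and valid at $m=0$ as
well.}
\item[(ii)] \textit{Each $T_n(m)$ is the best upper bound ($n$ even) or lower
bound ($n$ odd) that follows from the first $n$ data within the class. In classes
B and C no finite set of data gives a positive lower bound at $m=0$ itself.}
\item[(iii)] \textit{If the $m_i$ lie in a bounded window, then $T_n(m)\to T(m)$
for all $m>0$. If all $y_i=0$, this holds if and only if $\nu$ is the only
measure on $[0,\infty)$ with moments $\nu_j$. Whenever it holds, also
$T_{2N}(0)\to T(0)$ in classes B and C.}
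\end{enumerate}

The proof has five steps. The first three adapt classical arguments \cite{ks} to
the kernel $K(y,v)=\phi(yv)$, which is symmetric, positive and smooth for
$y,v\ge0$. The fourth gives the bound on the temperature. Differentiation under
the integral in \eqref{H} is allowed at $y>0$, because
$|u^j\phi^{(j)}(u)|\le\phi(u)\,\Gamma(k+j)/\Gamma(k)$.

\textit{1. Counting zeros.} For a list $\bm y=(y_1,\ldots,y_n)$, let
$\mathcal V(\bm y)$ be the span of the $n$ functions $K(y_i,\cdot)$, with
$y$-derivatives at repeated points. We claim that a nontrivial combination of
them has at most $n-1$ zeros in $[0,\infty)$. Zeros are always counted with
multiplicity.

By \eqref{phi} the combination equals $\av{g(vXY)}$, where $g(t)$ is a
combination of $n$ functions $t^je^{-y_it}$. Such a $g$ has at most $n-1$ real
zeros (\cite{ps}, Problem V.75). Averaging over a gamma variable of shape $s$, or
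over the variable $Y$ of class B, replaces $g$ by a multiple of
\begin{equation}
 v^{-s}\int_0^\infty dt\,g(t)\,t^{s-1}e^{-t/v}
 \qquad\text{or}\qquad
 v^{-b}\int_0^v dt\,g(t)\,t^{b-1}.
\end{equation}
Neither operation increases the number of positive zeros. For the first, a
Laplace transform has no more zeros than its integrand has sign changes
(\cite{ps}, Problem V.80). For the second, Rolle's theorem applies, since the
integral vanishes at $v=0$. Both operations multiply the derivatives at the
origin by positive moments, so they preserve the order of a zero there. This
proves the claim, which has two consequences.

First, let $\Delta(\bm y)=\prod_{i<j}(y_j-y_i)$ and
\begin{equation}
 D_n(\bm y;\bm v)=\frac{\det K(y_i,v_j)}{\Delta(\bm y)\,\Delta(\bm v)} .
\end{equation}
This is a determinant of divided differences, so it extends continuously to
coincident points. By the claim it never vanishes. At the origin it equals
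$\prod_{j=0}^{n-1}\phi^{(j)}(0)/j!$, and $\phi^{(j)}(0)$ has sign $(-1)^j$.
Therefore, for all nonnegative arguments,
\begin{equation}
 (-1)^nD_{n+1}/D_n>0 .
 \label{sign}
\end{equation}

Second, take $u$ in $\mathcal V(v_0,\ldots,v_n)$, not proportional to
$u_0=K(v_0,\cdot)$. Then
\begin{equation}
 (u/u_0)'\ \text{has at most $n-1$ zeros in $[0,\infty)$.}
 \label{reduced}
\end{equation}
To see this, order the basis $u_0,\ldots,u_n$ so that $u_0,\ldots,u_j$ span
$\mathcal V(v_0,\ldots,v_j)$. By the claim, none of the Wronskians
\begin{equation}
 W(u_0,\ldots,u_j)=u_0^{j+1}\,W\big((u_1/u_0)',\ldots,(u_j/u_0)'\big)
\end{equation}
vanishes anywhere. A nontrivial combination of $n$ functions whose successive
Wronskians never vanish has at most $n-1$ zeros (\cite{ks}, Theorem XI.1.1),
which gives \eqref{reduced}.

\textit{2. Existence and uniqueness.} The data are the integrals against $\nu$ of
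a basis of $\mathcal V(\bm y)$. By step 1 this basis is a Chebyshev system on
every interval $[0,L]$. For such a system, a finite positive measure on $[0,L]$
with more than $n$ points in its support has the same integrals as a measure with
$\lfloor n/2\rfloor$ interior atoms, plus an atom at $0$ if $n$ is odd. This is
the lower principal representation (\cite{ks}, Theorem II.2.1 and Corollary
II.3.1).

To apply it, choose a bounded interval $[0,L_0]$ containing more than $n$ points
of the support of $\nu$. By Richter's theorem (\cite{schmudgen}, Theorem 1.24),
the part of $\nu$ outside it can be replaced by at most $n$ atoms without
changing the $n$ integrals. The resulting measure has bounded support, so
$\nu^{(n)}$ exists. The difference of two solutions has at most $n$ atoms and
vanishing data, so it is zero because $D_n\ne0$.

\textit{3. The remainder.} Let $\bm v$ list each positive atom of $\nu^{(n)}$
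twice and the atom at zero, if present, once. This list has length $n$. Define
\begin{equation}
 E(y,v)=\frac{D_{n+1}(\bm y,y;\bm v,v)}{D_n(\bm y;\bm v)}
 \prod_{i=1}^n(y-y_i)\prod_{j=1}^n(v-v_j).
 \label{E}
\end{equation}
This is the determinant of $K(y_i,v_j)$ bordered by a row $y$ and a column $v$,
divided by the unbordered determinant, with derivatives at repeated points.
Expansion along the border shows that $E-K$ belongs to $\mathcal V(\bm y)$ as a
function of $v$, and to $\mathcal V(\bm v)$ as a function of $y$. The measures
$\nu$ and $\nu^{(n)}$ agree on $\mathcal V(\bm y)$, and $E$ vanishes at the atoms
of $\nu^{(n)}$. Hence $H-H_n=\int E\,d\nu$. The last product in \eqref{E} is
nonnegative for $v\ge0$, so \eqref{sign} gives
\begin{equation}
 (-1)^n\left[\frac{H(y)}{H_n(y)}-1\right]
 =\int d\nu(v)\,\frac{|E(y,v)|}{H_n(y)},\qquad y>y_+\equiv\max_{i\le n}y_i .
 \label{rem}
\end{equation}
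In particular $F_{2N}\le F\le F_{2N+1}$ below $m_0$.

\textit{4. Monotonicity.} We show that the integrand of \eqref{rem} is
nondecreasing in $y$. It is zero if $v$ is an atom of $\nu^{(n)}$, so fix any
other $v$. Then $E(\cdot,v)$ lies in $\mathcal V(\bm v,v)$, contains
$K(\cdot,v)$ with coefficient one, and has the $n$ zeros $y_i$. Let $z$ be any
atom of $\nu^{(n)}$. By Rolle's theorem the $y$-derivative of $E(y,v)/K(y,z)$ has
$n-1$ zeros in $[0,y_+]$. By \eqref{reduced} it has no others. Since the quotient
vanishes at $y_+$, its modulus increases for $y>y_+$. If $c_z>0$ are the weights
of the atoms, it follows that
\begin{equation}
 \frac{H_n(y)}{|E(y,v)|}=\sum_z c_z\,\frac{K(y,z)}{|E(y,v)|}
\end{equation}
is a sum of decreasing functions, as required.

Now $H/H_n=F/F_n$ and $y=1/m^2$, so $(-1)^nF/F_n$ is nonincreasing in $m$ below
$m_0$. Taking the logarithmic derivative of $F/F_n$,
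\begin{equation}
 (-1)^n\left[\frac1{T(m)}-\frac1{T_n(m)}\right]\ge0 .
 \label{slope}
\end{equation}
Steps 3 and 4 apply to any positive measure on $[0,\infty)$ with the given $n$
data. Applied to $\nu^{(n+2)}$, they give the nesting in \eqref{main2}. The limit
$m\to0$ and \eqref{T0} complete the proof of (i).

\textit{5. Optimality and convergence.} For even $n$, $F_n$ itself belongs to the
class and attains the bound. For odd $n$, move the atom at zero to $\epsilon>0$.
The Jacobian of the data with respect to the other $n$ weights and positions is a
nonzero multiple of $D_n(\bm y;\bm v)$. By the implicit function theorem, these
can be adjusted for small $\epsilon$ so that the data are unchanged. The
resulting spectra belong to the class, and their temperatures tend to $T_n(m)$ as
$\epsilon\to0$. In classes B and C, \eqref{T0} shows that their temperature at
$m=0$ is of order $\sqrt\epsilon$. This proves (ii).

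Each $H_n$ is the Laplace transform of a positive measure. It is therefore
analytic for ${\rm Re}\,y>0$, with $|H_n(y)|\le H_n({\rm Re}\,y)$. On the real
axis $H_n$ is nonincreasing, $y^kH_n$ is nondecreasing, and $H_n(y_1)=H(y_1)$.
The sequence is thus locally uniformly bounded in the half plane. If the $m_i$
lie in a bounded window, any subsequential limit differs from $H$ by an analytic
function with infinitely many zeros in a compact interval of $y>0$, and so equals
$H$. By Montel's theorem $H_n\to H$ together with its derivative, and $T_n\to T$.

If all $y_i=0$, then $\nu^{(n)}$ has the moments $\nu_0,\ldots,\nu_{n-1}$. When
the moments determine $\nu$, the method of moments gives $\nu^{(n)}\to\nu$
weakly. As $\phi$ is bounded and continuous, $H_n\to H$, and we conclude as
before. Suppose instead that a second measure has the same moments. Its function
$H$ is different, because the Laplace transform is injective and $\av{(XY)^{it}}$
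has no real zeros. Both functions have the same $H(0)$, so the two temperatures
differ at some $m$. Both obey \eqref{slope}, so the bounds do not close there.

Finally, in classes B and C, convexity of $F_{2N}$ and $F_{2N}(0)\le F(0)$ give
\begin{equation}
 T(0)\le T_{2N}(0)\le F(0)/|F_{2N}'(m)|\qquad\text{for every }m>0 .
\end{equation}
Letting first $N\to\infty$ and then $m\to0$ completes the proof of (iii).

At order $n=2$ the result gives a simple test that needs no asymptotic limit.
Take class C and $y_1=y_2=1/m_0^2$. Define a hard scale $\hat T_h$ from the slope
at $m_0$ by
\begin{equation}
 T(m_0)=\frac{m_0^2+k\hat T_h^2}{2km_0},
\end{equation}
so that $\hat T_h=T_h$ for the hard term of \eqref{two}. Let $v$ be the atom of
$\nu^{(2)}$, let
$I_s=\int_0^\infty d\beta\,\beta^{s-1}e^{-\beta m_0-v\beta^2/4}$, and let
$r_s=I_{s+1}/I_s$. By \eqref{boltz}, $T(m_0)=1/r_{2k}$. Integration by parts
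gives $s/r_s=m_0+vr_{s+1}/2$, and in particular $r_s\le s/m_0$. Therefore
\begin{equation}
 k\hat T_h^2=\frac{m_0v}{2}\,r_{2k+1}\ge\frac{bv}{1+(k+1)v/m_0^2}.
\end{equation}
Solving for $v$ and using $T(0)\le T_2(0)=\sqrt v\,\Gamma(k)/[2\Gamma(b)]$, we
obtain
\begin{equation}
 T(0)\le\frac{\Gamma(k)}{2\Gamma(k+1/2)}\,\hat T_h
 \left[1+\frac1{2k}-\frac{(k+1)\hat T_h^2}{m_0^2}\right]^{-1/2},
 \label{finite}
\end{equation}
whenever the bracket is positive. For $k=3$ and $\hat T_h=0.72$ GeV, the last
term weakens the bound by 1\% at $m_0=10$ GeV and by 12\% at $m_0=3$ GeV.
Equation~\eqref{finite} also covers spectra with $\nu_1=\infty$, such as the
Hagedorn--Tsallis function.

As an example of the next even order, take the gamma model \eqref{gamma} with
$k=3$, $\kappa=12$ and all $y_i=0$. In units where $\bar v=15$, $\nu^{(4)}$ has
atoms at 12 and 20 with relative weights $5/8$ and $3/8$. Equation~\eqref{T0}
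gives $T_2(0)=1.15\,T(0)$ and $T_4(0)=1.06\,T(0)$.

\section{Discussion}

These results say in what sense the hard scale and its fluctuations determine the
temperature. The pair $(T_h,k)$ alone does not. Even in class C the ratio
$T_h/T_{th}$ fills the half line $[R(k),\infty)$, so no identity such as
\eqref{rule} follows from \eqref{mix} without a further assumption on $G$. The
pair does fix the highest possible temperature, and the Tricomi spectrum of
\cite{fpv,pr} is the only one that reaches it. The full spectrum in any hard
window determines the temperature, with an error bounded at each order by
\eqref{main2}.

For the expansion at infinite momentum, (iii) is an exact criterion for
recovering soft physics from asymptotic coefficients, in the spirit of resurgent
extrapolation \cite{costin}. Carleman's condition
$\sum_j\nu_j^{-1/(2j)}=\infty$ is sufficient \cite{schmudgen}. It holds for gamma
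distributed widths, although the series in $1/m^2$ diverges. The criterion fails
for log-normal fluctuations, which are often assumed for the saturation scale
\cite{mclerran}. Following the classical example of Stieltjes, let
$\ell=\ln v$ in some fixed unit and
\begin{equation}
 d\nu\propto e^{-\ell^2/2\sigma^2}
 \big[1+\epsilon\sin(\pi\ell/\sigma^2)\big]\,d\ell,\qquad|\epsilon|\le1 .
\end{equation}
Then $\int v^sd\nu\propto e^{s^2\sigma^2/2}(1+\delta\sin\pi s)$, with
$\delta=\epsilon\,e^{-\pi^2/2\sigma^2}$. Every power correction is independent of
$\epsilon$, whereas \eqref{T0} gives
\begin{equation}
 T(0)\propto\frac{1-\delta\sin\pi k}{1-\delta\cos\pi k}.
\end{equation}
For generic $k$ the temperature thus contains a term that is invisible to all
orders of the hard expansion.

The scope of the results is limited in three ways. First, the representation
\eqref{mix} is a hypothesis, taken from \cite{fpv}. We have not derived it from
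QCD or from entanglement, and flow and energy loss may invalidate it in nuclear
collisions. Second, Tables~\ref{tab1} and \ref{tab2} identify the matching
parameters with published least-squares parameters and use central values only.
No new fit has been made, and an empirical constant near 4 describes
Table~\ref{tab1} at least as well as $R(k)$. The comparison shows that the size
of the ratio can be derived, but it is not a statistical test. A direct test
should apply \eqref{main2} to measured slopes. Third, the bounds take $k$ and the
hard data as exact. As in any analytic continuation, high orders will be
sensitive to experimental errors.

\section{Conclusions}

For spectra generated by a fluctuating hard scale, the hard part of the TMD
encloses the local temperature at all lower momenta between optimal and nested
bounds, whatever the law of the fluctuations. The bounds always converge for data
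in a bounded window. For asymptotic data they converge exactly when the
associated moment problem is determinate. For Gaussian fluctuations of arbitrary
width, the known hypergeometric spectrum is the first upper bound, and the
empirical rule $T_h/T_{th}\simeq k+1$ is replaced by the exact relation
\eqref{exact} and the sharp inequality \eqref{main1}. Published inclusive
\textit{pp} fits from 200 GeV to 13 TeV lie within 10\% of equality, and all the
nuclear fits considered lie on the allowed side.

\begin{thebibliography}{99}
\bibitem{calabrese} P.~Calabrese and J.~Cardy, J. Stat. Mech. 064003 (2016).
\bibitem{berges} J.~Berges, S.~Floerchinger and R.~Venugopalan, Phys. Lett. B
\textbf{778}, 442 (2018).
\bibitem{baker} O.~K.~Baker and D.~E.~Kharzeev, Phys. Rev. D \textbf{98}, 054007
(2018).
\bibitem{kharzeev} D.~E.~Kharzeev, arXiv:2601.00405.
\bibitem{bialas} A.~Bialas, Phys. Lett. B \textbf{466}, 301 (1999).
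\bibitem{wilk} G.~Wilk and Z.~W{\l}odarczyk, Phys. Rev. Lett. \textbf{84}, 2770
(2000).
\bibitem{beck} C.~Beck and E.~G.~D.~Cohen, Physica A \textbf{322}, 267 (2003).
\bibitem{bylinkin} A.~A.~Bylinkin and A.~A.~Rostovtsev, arXiv:1008.0332.
\bibitem{trainor} T.~A.~Trainor, arXiv:2401.03290.
\bibitem{fpv} X.~Feal, C.~Pajares and R.~A.~Vazquez, Phys. Rev. C \textbf{104},
044904 (2021). Fit parameters are quoted from the December 2020 version of
arXiv:2012.02894.
\bibitem{pr} C.~Pajares and J.~E.~Ram\'{\i}rez, Eur. Phys. J. A \textbf{59}, 250
(2023). The equation number refers to arXiv:2212.08887.
\bibitem{rosales1} D.~Rosales Herrera \textit{et al.}, Phys. Rev. C \textbf{109},
034915 (2024).
\bibitem{rosales2} D.~Rosales Herrera \textit{et al.}, Phys. Rev. C \textbf{110},
015205 (2024).
\bibitem{rosales3} D.~Rosales Herrera \textit{et al.}, arXiv:2609.31521.
\bibitem{slopes} \textit{Probing the crossover to power-law tails in
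identified-hadron spectra}, arXiv:2612.26347.
\bibitem{ks} S.~Karlin and W.~J.~Studden, \textit{Tchebycheff Systems: With
Applications in Analysis and Statistics} (Interscience, New York, 1966).
\bibitem{wheeler} J.~C.~Wheeler and R.~G.~Gordon, J. Chem. Phys. \textbf{51},
5566 (1969).
\bibitem{brodsky} S.~J.~Brodsky, J.~Ellis, E.~Gardi, M.~Karliner and
M.~A.~Samuel, Phys. Rev. D \textbf{56}, 6980 (1997).
\bibitem{ps} G.~P\'olya and G.~Szeg\H{o}, \textit{Problems and Theorems in
Analysis II} (Springer, Berlin, 1976).
\bibitem{schmudgen} K.~Schm\"udgen, \textit{The Moment Problem} (Springer, Cham,
2017).
\bibitem{costin} O.~Costin and G.~V.~Dunne, Phys. Lett. B \textbf{808}, 135627
(2020).
\bibitem{mclerran} L.~McLerran and P.~Tribedy, Nucl. Phys. A \textbf{945}, 216
(2016).
\end{thebibliography}

\end{document}
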